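\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nrmk}[thm]{Remark}

\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\MM}{{\mathbb M}}
\newcommand{\UU}{{\mathbb U}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\dcl}{\operatorname{dcl}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Cone}{\operatorname{Cone}}

\begin{document}

\title[Triangulation without a field]{Triangulation and triviality in o-minimal structures without a field}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove triangulation and Hardt triviality theorems for o-minimal structures in which neither a field nor a group is assumed to be definable. In an arbitrary o-minimal structure on the real line, every definable set is homeomorphic to a union of open simplices of a finite complex, and every continuous definable map is piecewise topologically trivial. In a countable o-minimal structure with definable Skolem functions the same holds for the spaces of closed types of definable sets. Consequently, in every o-minimal structure with definable Skolem functions, a definable set has a well defined real homeomorphism type. This type is polyhedral, is preserved by definable homeomorphisms, elementary extensions and o-minimal expansions, and takes finitely many values in a definable family.
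\end{abstract}

\maketitle

\section{Introduction}\label{section intro}

In this paper $\MM=(M,<,\ldots)$ is an o-minimal structure on a dense order without endpoints, and no algebraic operation is assumed to be definable in it. We want to know what the definable sets look like up to homeomorphism. If $M$ is the real line, the meaning of the question is clear. Otherwise definable sets are usually totally disconnected, and the first task is to attach to each of them a space about which it makes sense to ask.

When $\MM$ expands a real closed field the answer is classical. Definable sets have definable triangulations and continuous definable maps are piecewise definably trivial (\cite[Chapters 8 and 9]{vdd}, extending \cite{Lo} and \cite{Ha}). By Shiota's o-minimal Hauptvermutung \cite{Sh}, the real polyhedron given by a triangulation depends only on the definable set. Much of o-minimal algebraic topology is read off from these theorems.

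When $\MM$ only expands an ordered group the definable theorems are lost. Already in $(\RR,<,+)$ the family of intervals $[0,t]$, $t>0$, is not piecewise definably trivial. Topological invariants have therefore been treated one at a time. Berarducci and Fornasiero \cite{BF} proved that the cohomology of a closed and bounded definable set is finitely generated and invariant under elementary extensions and o-minimal expansions. Edmundo, Eleftheriou and Prelli \cite{EEP} obtained corresponding results for the fundamental group.

When $\MM$ merely has definable Skolem functions, cohomology with definably compact supports was studied in \cite{EP}. Dinis, Edmundo and Mamino \cite{DEM}, building on \cite{EMPRT}, showed that the o-minimal fundamental group of a definable manifold is finitely generated, is invariant, and agrees with the usual one when $M=\RR$. These results concern particular invariants. We know of no earlier result on homeomorphism types, even for $M=\RR$, beyond semi-linear sets and what can be reduced to the field case. One cannot always make that reduction by expanding $\MM$. For example, place side by side two o-minimal expansions of the real field with no common o-minimal expansion \cite{RSW}. The resulting structure has no o-minimal expansion to a field, because the two given fields would become definably isomorphic \cite{OPP}.

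To a definable set $X$ we attach the space $|X|$ of its closed types (Definition \ref{defn closed}). This construction is functorial, and $|X|=X$ when $M=\RR$. Suppose that $\MM$ is an arbitrary o-minimal structure on the real line, or is countable and has definable Skolem functions. We prove:
\begin{itemize}
\item[(i)] \emph{Triangulation.} The space $|X|$ is homeomorphic to a union of open simplices of a finite complex, compatibly with finitely many definable subsets (Theorem \ref{thm triangulation}).
\item[(ii)] \emph{Triviality.} If $f:X\to T$ is continuous and definable, then $T$ has a finite partition into definable sets $C$ such that $|f|$ is topologically trivial over each $|C|$ (Theorem \ref{thm triviality}).
\end{itemize}
The complex in (i) and the partition in (ii) do not change when the structure is enlarged. This removes the countability assumption, and for every $\MM$ with definable Skolem functions we obtain:
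\begin{itemize}
\item[(iii)] Each definable set has a polyhedral homeomorphism type. It is invariant under definable homeomorphisms, elementary extensions and o-minimal expansions, and a definable family has only finitely many such types (Theorem \ref{thm type}).
\item[(iv)] A Hausdorff definably compact definable manifold determines a closed triangulable manifold. The fundamental group of \cite{DEM} is the ordinary fundamental group of the space of closed types (Subsection \ref{subsec manifolds}).
\end{itemize}

The classical proofs use a generic linear projection and then interpolate linearly. Neither step is available here. Our main technical result, Lemma \ref{lem cone}, replaces them. It says that a box whose sides are chosen one after another, each much closer to the centre than the previous ones, cuts a cone out of a definable set, uniformly in families. Triviality follows by sweeping along the coordinates. Triangulation follows by tiling space with such boxes and inducting on the dimension of their walls.

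Several ingredients come from elsewhere. Closed types are the closed points of the o-minimal spectrum (\cite{CC}, \cite{Pi}, \cite{EJP}). They play the role of the points of a Berkovich space, and countability is used much as in \cite{HLP}. The local sections of Lemma \ref{lem local} are a pointwise form of \cite[Theorem 3.4]{DEM}. Induction over conical neighbourhoods is familiar from stratified topology \cite{Si}. Lemma \ref{lem stretch} is a fibrewise version of the stretching argument of Brown \cite{Br1} and Kwun \cite{Kw}, and Lemma \ref{lem cousin} is modelled on Cousin's covering lemma.

Our homeomorphisms are not definable, and by the example of the intervals $[0,t]$ they cannot be. We do not prove that the polyhedron in (iii) is unique up to PL homeomorphism. We also leave open the case of structures that neither live on the real line nor have definable Skolem functions. Remark \ref{nrmk example} shows that closed types are not the right space there.

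As for applications, we allow infinite coordinates throughout. So (iii) covers the definable subsets of $(\Gamma_\infty)^n$ arising in \cite{HL}, with any o-minimal structure expanding the value group $\Gamma$. One consequence seems to be new even for fields. The closed points of the real spectrum of a closed and bounded semi-algebraic set over any countable real closed field form a finite polyhedron.

\section{Preliminaries}\label{section prelim}

This section introduces the space of closed types, the topological tools, and the boxes used in the proofs. Cell decomposition and dimension theory \cite[Chapters 3 and 4]{vdd} are used freely. Definable means definable with parameters, and $\dim\emptyset=-\infty$.

\subsection{The space of closed types}\label{subsec closed}

Here we define $|X|$ and compute it when $X$ is a cell.

\begin{defn}
An o-minimal structure $\MM$ is \emph{realizable} if one of the following holds:
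\begin{itemize}
\item[(R)] $(M,<)$ is isomorphic to the real line;
\item[(S)] $M$ and the language are countable, and $\MM$ has definable Skolem functions.
\end{itemize}
An \emph{enlargement} of $\MM$ is a realizable o-minimal expansion of an elementary extension of $\MM$. A definable set and its interpretation in an enlargement are denoted by the same letter.
\end{defn}

Until Subsection \ref{subsec type} the structure $\MM$ is realizable. Put $\Mb=M\cup\{\pm\infty\}$. A definable subset of $\Mb^n$ is \emph{definably compact} if it is closed in $\Mb^n$. Every definable set is a Boolean combination of such sets.

\begin{fact}\label{fact proper}
For definable $S$, the projection $S\times\Mb^n\to S$ sends closed definable sets to closed sets. In particular:
\begin{enumerate}
\item A continuous definable image of a definably compact set is definably compact.
\item Let $U$ be an open definable subset of $S\times M^n$, and let $B(s)$ be a closed box, possibly degenerate, whose sides are continuous definable functions on $S$. Then $\{s:\{s\}\times B(s)\subseteq U\}$ is open in $S$.
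\end{enumerate}
\end{fact}

Indeed, let $n=1$ and suppose that a closed definable set misses $\{s\}\times\Mb$. The $y$ for which it misses $V\times[-\infty,y]$ for some box $V$ around $s$ form a nonempty definable set which is open and closed, hence all of $\Mb$. The general case follows by iteration.

\begin{defn}\label{defn closed}
A complete type $z$ over $M$ on $\Mb^n$ is \emph{closed} if every definable set in $z$ contains a definably compact set in $z$. For definable $X\subseteq\Mb^n$, the \emph{realization} $|X|$ is the set of closed types containing $X$. It has the topology generated by the sets $|U|$, with $U$ an open definable subset of $X$.
\end{defn}

\begin{lem}\label{lem functor}
The following hold.
\begin{enumerate}
\item Realization preserves Boolean operations. A definable map $f:X\to Y$ induces $|f|:|X|\to|Y|$ with $|f|^{-1}|Y'|=|f^{-1}(Y')|$ for definable $Y'$. If $f$ is continuous, so is $|f|$.
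\item The space $|\Mb^n|$ is quasi-compact and second countable.
\item Realized types are closed. In case {\rm(R)} there are no others, and $|X|=X$.
\end{enumerate}
\end{lem}

\pf
(1) Let $z\in|X|$ and $Y'\in f_*z$. Then $f^{-1}(Y')$ contains a member of $z$ on which $f$ is continuous, and hence a definably compact one. Its image is a definably compact member of $f_*z$ inside $Y'$. So $f_*z$ is closed. The rest is formal.

(2) Take a family of closed definable sets with the finite intersection property and extend it to a maximal such family $\Phi$. In any type containing $\Phi$ the closed sets are exactly the members of $\Phi$, so there is just one such type $z$. By compactness every member of $z$ contains a member of $\Phi$. So $z$ is closed, which proves quasi-compactness. Second countability is clear in case (S) and follows from (3) in case (R).

(3) The first assertion is clear. In case (R) the definably compact members of a closed type have a common point, and that point realizes the type.
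\qed

\medskip
If $z$ is closed and $a$ realizes $z$, then $M\langle z\rangle=\dcl(Ma)$ is the universe of an elementary extension of $\MM$. In case (R) it is just $M$. We write $f(z)$ for $f(a)$. An \emph{irrational cut} of a model is a non-realized $1$-type over it other than the types $b^+$, $b^-$ and $\pm\infty$.

\begin{lem}\label{lem local}
Let $z\in|\Mb^n|$.
\begin{enumerate}
\item Every element of $M\langle z\rangle$ is $s(z)$ for a continuous definable function $s$ on an open definable member of $z$.
\item The points of $|\Mb^{n+1}|$ over $z$ correspond to the elements of $M\langle z\rangle\cup\{\pm\infty\}$ and the irrational cuts of $M\langle z\rangle$. So this fibre is the Dedekind completion of $M\langle z\rangle$ with two endpoints, and it carries the order topology.
\end{enumerate}
\end{lem}

\pf
(1) Let $c$ be a maximal independent subtuple of $a$. The given element is a definable function of $c$, and this function is continuous on an open cell containing $c$.

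(2) Types $w$ over $z$ correspond to $1$-types $r$ over $M\langle z\rangle$. If $w$ is closed, taking fibres at $a$ shows that $r$ is closed, so $r$ is of the stated kind. Conversely let $r$ be of this kind and let $Y\in w$. The fibre $Y_a$ contains an interval $[f(z),g(z)]\in r$, possibly a point. Choose a definably compact $K\in z$ on which $f\le g$ are continuous and $[f,g]_K\subseteq Y$. Then $[f,g]_K$ is a definably compact member of $w$. The statement on the topology follows from (1).
\qed

\begin{thm}\label{thm band}
Let $f<g$ be continuous definable functions from a definable set $S$ to $\Mb$. There is a homeomorphism $|[f,g]_S|\to|S|\times[0,1]$ over $|S|$ taking the graphs of $f$ and $g$ to the two ends. In particular $|\Mb^n|$ is a closed $n$-cube, and the realization of a $k$-dimensional cell is homeomorphic to $\RR^k$.
\end{thm}

\pf
Assume inductively that $|\Mb^n|$ is Hausdorff. Partially order $P=|\Mb^{n+1}|$ by comparing only points in the same fibre over $|\Mb^n|$. If $w'<w$, Lemma \ref{lem local} gives a continuous definable $s$, defined near their common image, with $w'\in|\{y<s\}|$ and $w\in|\{y>s\}|$. It follows that $P$ is Hausdorff and that the order is closed in $P\times P$.

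By Nachbin's theorem on compact ordered spaces \cite[Chapter I]{Na}, whenever $w\not\le w'$ there is a continuous increasing $\phi:P\to[0,1]$ with $\phi(w)>\phi(w')$. By second countability, countably many such functions $\phi_i$ suffice for all pairs. Then $\sum 2^{-i}\phi_i$ is continuous and strictly increasing on each fibre. The fibres are connected, so an affine rescaling on each fibre gives a continuous bijection $P\to|\Mb^n|\times[0,1]$. It is a homeomorphism since $P$ is compact. Under it the graphs of $f$ and $g$ become graphs of continuous real functions on $|S|$, and we rescale once more.
\qed

\medskip
Realization does not commute with arbitrary fibre products. This is why stability under base change will be built into Definition \ref{defn trivial}.

\subsection{Systems, cones and collars}\label{subsec top}

Here we collect the general topology that we need.

A \emph{system} $\cP=(P_0,\ldots,P_r)$ is a metrizable space $P_0$ with closed subsets $P_j$, its \emph{members}. An isomorphism of systems is a homeomorphism matching the members. Given a continuous map $P_0\to Z$ we speak of a system \emph{over} $Z$, and a subscript $A\subseteq Z$ denotes the part over $A$. A \emph{bundle} is a system over $Z$ which is locally isomorphic to the product of the base with a compact system. A bundle over $\RR^k$ is trivial \cite[\S 11]{St}.

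Let $\cP$ be compact and $L\subseteq P_0$ closed. We say that $\cP$ is \emph{conical with base $L$} if $P_0$ is empty, or if there is a homeomorphism $\Cone(L)\to P_0$, the identity on $L$, under which every nonempty $P_j$ is the cone on $P_j\cap L$. The cone on $\emptyset$ is the vertex. The product of a conical system with a cube $I^k$ is conical, with base $(\partial I^k\times P_0)\cup(I^k\times L)$.

Let $N$ be a system over $Z$, let $L\subseteq N$ be closed and let $A\subseteq Z$ be compact. A \emph{collar over $A$} is an open embedding $\kappa:L_A\times[0,\infty)\to N_A$ with $\kappa(x,0)=x$, such that each ray $\kappa(\{x\}\times[0,\infty))$ lies in one fibre and is contained in every member that it meets. A \emph{local collar} is defined in the same way, with an open subset of $L_A$ in place of $L_A$.

\begin{fact}[\cite{Br2}, \cite{Co}]\label{fact collar}
If $L_A$ is compact and is covered by the domains of local collars, then there is a collar over $A$.
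\end{fact}

The references do not mention fibres or members. However, the proof in \cite{Co} attaches an external collar to $N_A$ and composes finitely many maps, each of which moves points along the rays of one local collar, prolonged into the external one. So it preserves fibres and members.

\begin{lem}\label{lem stretch}
Let $Z$ be a closed ball, $N$ a locally compact second countable system over $Z$, and $L\subseteq N$ compact. Suppose that for every $z\in Z$ and every compact $K\subseteq N$ there is a collar, over a compact neighbourhood of $z$, whose image contains $K_z$. Then there is a collar over $Z$ whose image is $N$.
\end{lem}

\pf
All homeomorphisms of $N$ below preserve fibres and members. We first prove:
\begin{itemize}
\item[$(*)$] for every compact $K_0$ and every open $U\supseteq L$ there is a homeomorphism $\gamma$ of $N$, the identity near $L$, with $\gamma(K_0)\subseteq U$.
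\end{itemize}

Let $m=\dim Z$ and suppose that $K_j$ is defined, $0\le j\le m$. By hypothesis and compactness there are finitely many collars $\kappa$, which we call of \emph{stage} $j$, over compact sets $A_\kappa$ whose interiors cover $Z$, such that $(K_j)_{A_\kappa}\subseteq\kappa(L_{A_\kappa}\times[0,1])$. Let $K_{j+1}$ be the union of $K_j$ and the sets $\kappa(L_{A_\kappa}\times[0,2])$.

Only now, cover $Z$ by sets $H_0,\ldots,H_m$, each a finite disjoint union of compact pieces. Take the pieces so small that each of them lies in the interior of some $A_\kappa$ of every stage.

Put $U_{m+1}=U$. We define $\gamma_j$ and $U_j$ for $j=m,\ldots,0$. For each piece of $H_j$ take such a collar $\kappa$ of stage $j$ and a continuous $\chi:Z\to[0,1]$ which is $1$ on the piece and is supported in the interior of $A_\kappa$. We make these supports disjoint. Choose $\epsilon\in(0,1)$ with $\kappa(L_{A_\kappa}\times[0,\epsilon])\subseteq U_{j+1}$, and a homeomorphism $\theta$ of $[0,\infty)$ with $\theta(1)=\epsilon$ which is the identity outside $[\epsilon/2,2]$. Over the support of $\chi$ let
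$$\gamma_j(\kappa(x,\tau))=\kappa\bigl(x,(1-\chi)\tau+\chi\,\theta(\tau)\bigr),$$
with $\chi$ evaluated at the image of $x$, and let $\gamma_j$ fix all other points. Then $\gamma_j(K_j)\subseteq K_{j+1}$ and $\gamma_j((K_j)_{H_j})\subseteq U_{j+1}$. Moreover $\gamma_j$ is the identity on an open set $U_j$ with $L\subseteq U_j\subseteq U_{j+1}$.

Let $\gamma=\gamma_m\circ\cdots\circ\gamma_0$. A point of $K_0$ over $H_j$ is in $K_j$ when $\gamma_j$ is applied. It is then moved into $U_{j+1}$, and the later maps fix it. This proves $(*)$.

By Fact \ref{fact collar} there is a collar $\kappa$ over $Z$. Given $r>0$ and a compact $K$, apply $(*)$ to $K_0=K\cup\kappa(L\times[0,r+1])$ and the image of $\kappa$. Let $\sigma$ be a homeomorphism which slides points along $\kappa$, is supported in $\kappa(L\times[0,r+1])$, and moves $\kappa(L\times[0,r])$ into the set where $\gamma$ is the identity. Then $\sigma^{-1}\gamma^{-1}\sigma\kappa$ is a collar which agrees with $\kappa$ on $L\times[0,r]$ and whose image contains $K$. Repeat this along a compact exhaustion of $N$, each time with $r$ larger by at least $1$ and large enough to retain the compact set already covered. The limit is the required collar.
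\qed

\subsection{Standard boxes}\label{subsec boxes}

Here we describe the boxes which take the place of small balls.

Let $\UU$ be a sufficiently saturated elementary extension of $\MM$. From now on $\dcl$, independence and types are taken over $M$, and definable sets and cells are $M$-definable unless we say otherwise. We identify a box with the tuple of its \emph{sides}, that is, of the endpoints of its factors.

Let $c$ be a tuple in $\UU$ and $p\in\dcl(c)^k$. Let $B=\prod_{i\le k}[l_i,u_i]$ with $l_i<p_i<u_i$. List its sides in the order $l_k,u_k,\ldots,l_1,u_1$ as $e_1,\ldots,e_{2k}$, and write $p_{(\nu)}$ for the coordinate of $p$ corresponding to $e_\nu$. We say that $B$ is \emph{standard at $p$ over $c$} if, for each $\nu$, no element of $\dcl(c,e_1,\ldots,e_{\nu-1})$ other than $p_{(\nu)}$ lies in the closed interval between $p_{(\nu)}$ and $e_\nu$. Such boxes realize a product of the definable types $p_i^{\pm}$. Hence:
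\begin{itemize}
\item[(B1)] They exist, they all have the same type over $c$, and their sides are independent over $c$. A box standard over a larger tuple is standard over $c$.
\item[(B2)] For each formula $\varphi$, the set of $y$ such that $\varphi(c,y,B)$ holds for $B$ standard at $p$ over $cy$ is $c$-definable.
\item[(B3)] Every definable set containing $(c,B)$ contains a \emph{corner cell} containing $(c,B)$. This is a cell $D=D_{2k}$, where $D_0$ is a cell on which $p$ is given by a continuous function $p(t)$, and $D_\nu$ is the open band over $D_{\nu-1}$ between $p_{(\nu)}(t)$ and a continuous function $h_\nu$, possibly $\pm\infty$.
\end{itemize}
For (B3), take a cell decomposition compatible with the set and with the conditions $e_\nu=p_{(\nu)}(t)$. Note that $D$ is open in $D_0\times M^{2k}$.

\section{Main results}\label{section main}

\subsection{The triviality theorem}\label{subsec triviality}

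This subsection is devoted to the following result.

\begin{thm}\label{thm triviality}
Let $\MM$ be realizable, and let $T\subseteq\Mb^m$ and $X_1,\ldots,X_r\subseteq T\times\Mb^n$ be definable. There is a finite partition of $T$ into definable sets with the following property. For each part $C$, each enlargement of $\MM$ and each point $t$ of $C$ in that enlargement, there is a homeomorphism
$$|C\times\Mb^n|\longrightarrow|C|\times|\Mb^n|$$
over $|C|$ which takes $|X_j\cap(C\times\Mb^n)|$ onto $|C|\times|X_{j,t}|$ for all $j$.
\end{thm}

Applied to the graph of a continuous definable map, this gives statement (ii) of the Introduction.

\begin{nrmk}\label{nrmk bounded}
Put three copies of $M$ in a row, separated by two points $\alpha<\beta$, and give the result the structure induced by $\MM$. This structure is again realizable, and $\Mb$ becomes the interval $[\alpha,\beta]$ with the same definable sets in all powers. Enlargements of $\MM$ give enlargements of the new structure. So in this subsection and the next we may work with subsets of $[\alpha,\beta]^n$, where $\alpha,\beta\in M$ are fixed.
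\end{nrmk}

\begin{defn}\label{defn trivial}
A \emph{family} over a definable set $T$ is a tuple $\cX=(X_0,\ldots,X_r)$ of definable subsets of $T\times[\alpha,\beta]^n$ with closed fibres and with $X_j\subseteq X_0$. For $c\in T(\UU)$ we call $\cX_c$ a \emph{definable system}. Its dimension is that of $X_{0,c}$.

The family is \emph{trivial over} a cell $C\subseteq T$ if, for every enlargement and every continuous map $g:S\to C$ definable in that enlargement, $|g^*\cX|\to|S|$ is a trivial bundle. A definable system is \emph{good} if it equals $\cX_c$ for some family $\cX$ which is trivial over a cell containing $c$.
\end{defn}

To prove triviality over $C$ it is enough to show that $|g^*\cX|\to|S|$ is a bundle whenever $S$ is a cell. Indeed, such a bundle is trivial by Theorem \ref{thm band}. For arbitrary $S\subseteq M^k$, the graph of $g$ embeds $S$ in the cell $M^k\times C$, and $g^*\cX$ is a restriction of the pull back of $\cX$ to that cell.

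\begin{lem}\label{lem good}
Let $\cX$ be a family over $T$ and $c\in T(\UU)$.
\begin{enumerate}
\item There is a cell $C$ containing $c$ such that each $X_j\cap(C\times M^n)$ is closed in $C\times M^n$.
\item If $\cX_c$ is good, then $\cX$ itself is trivial over a cell containing $c$.
\item If all fibres of $\cX$ in $\UU$ are good, then $T$ has a cell decomposition over whose cells $\cX$ is trivial.
\end{enumerate}
\end{lem}

\pf
(1) Take a cell $C_0\subseteq T$ in which $c$ is generic. If $x\notin X_{j,c}$, then a box $B$ standard at $x$ over $cx$ misses $X_{j,c}$. By (B1), $c$ is still generic in $C_0$ over $B$, so $B$ misses $X_{j,t}$ for all $t\in C_0$ near $c$. Thus the closure of $X_j\cap(C_0\times M^n)$ has fibre $X_{j,c}$ at $c$. The same then holds at all points of a cell $C\subseteq C_0$ containing $c$.

(2) Let $\cX_c=\cX'_{c'}$, with $\cX'$ trivial over a cell $C'$ containing $c'$. Choose a cell $D$ containing $(c,c')$ such that $t'\in C'$ and $\cX_t=\cX'_{t'}$ for $(t,t')\in D$. Let $C$ be its projection to the coordinates $t$.

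Given $g:S\to C$ in an enlargement and $z\in|S|$, we lift $g$ near $z$ to a continuous definable map into $D$, one coordinate at a time. For a graph there is no choice. For a band, choose an element of $M\langle z\rangle$ between the two bounding values and apply Lemma \ref{lem local}(1). So $g^*\cX$ is locally a pull back of $\cX'$ over $C'$, and $|g^*\cX|$ is a bundle.

(3) This follows from (2) by compactness, since triviality passes to smaller cells.
\qed

\medskip
Let $\cY$ be a definable system in $\UU^n$ and let $E\subseteq\UU^k$ be a closed box, $k\le n$. We write $\cY[E]$ for the system whose members are the sets $Y_j\cap(E\times\UU^{n-k})$, together with the $2k$ \emph{faces} obtained from the first of these by setting one coordinate equal to a side of $E$. Regarding the sides as parameters, we use the same notation for families.

\begin{lem}\label{lem cone}
Suppose that every definable system of dimension less than $d$ is good. Let $\cX$ be a family with $\dim\cX_c\le d$, let $p\in\dcl(c)^n$, and let $B$ be standard at $p$ over $c$. Then the family $\cX[B]$ is trivial over a cell $D$ containing $(c,B)$. Moreover, if the faces are omitted from the list of members, the fibres of the resulting bundles are conical, with base the union of the faces.
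\end{lem}

\pf
No side of $B$ lies in $\dcl(c)$, so the faces have dimension less than $d$. By the hypothesis, Lemma \ref{lem good} and (B3), there is a corner cell $D$ containing $(c,B)$ such that:
\begin{itemize}
\item[(a)] the family obtained by intersecting $\cX[B]$ with $\partial B$ is trivial over $D$;
\item[(b)] each $X_j\cap(D_0\times M^n)$ is closed in $D_0\times M^n$;
\item[(c)] for each $j$, either $p(t)\in X_{j,t}$ throughout $D$, or $X_{j,t}$ misses the box throughout $D$.
\end{itemize}
We may assume that the first alternative of (c) holds for $j=0$.

Fix an enlargement and work in it for the rest of the proof. Let $S$ be a cell and let $g=(g_0,B^0):S\to D$ be continuous and definable. We write $X_s$ and $p(s)$ for $X_{0,g_0(s)}$ and $p(g_0(s))$. A box $B'$ whose sides are continuous definable functions on an open $V\subseteq S$ is \emph{allowed} if $(g_0,B')$ maps $V$ into $D$. For such a box put
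$$Y(B')=|\{(s,x):s\in V,\ x\in X_s\cap B'(s)\}|,$$
and let $L(B')$ be the part with $x\in\partial B'(s)$. By (b), the map $Y(B')\to|V|$ is proper. Let $O$ be the realization of the graph of $p$. Collars are taken with respect to the members coming from the $X_j$.

\medskip
\noindent\emph{Step 1. If $B'$ is allowed and $A\subseteq|V|$ is compact, then $L(B')$ has a collar in $Y(B')\setminus O$ over $A$.}

Let $y\in L(B')$ lie over $z$, and let $\Lambda$ be the set of faces containing $y$. Let the sides of $B'$ indexed by $\Lambda$ move inward independently through short closed intervals. Since $D$ is open in the directions of the sides, Lemma \ref{lem local}(1) and Fact \ref{fact proper}(2) let us do this over an open definable $V'\in z$ without leaving $D$. This gives an iterated closed band $W$ over $V'$ and a continuous definable map $W\to D$.

The part of $X_s\cap B'(s)$ swept out in this way is the pull back to $W$ of the intersection of the faces in $\Lambda$. By (a) and Theorem \ref{thm band}, its realization is isomorphic to $|V'|\times[0,1]^\Lambda\times F$ for a compact system $F$. Let $F'\subseteq F$ correspond to the other faces. Then
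$$|V'|\times[0,1)^\Lambda\times(F\setminus F')$$
is an open neighbourhood of $y$, in which $L(B')$ is the set where some coordinate in $[0,1)^\Lambda$ vanishes. The orthant $[0,1)^\Lambda$ is the product of its boundary with $[0,\infty)$. So we have a local collar, and Fact \ref{fact collar} applies.

\medskip
\noindent\emph{Step 2. Let $z\in|S|$ and let $U$ be an open definable set containing the type $(z,p(z))$. Over some open definable $V\in z$ there are allowed boxes $B^0\supseteq B^1\supseteq\cdots\supseteq B^{2n}$ such that the last lies in $U$, and each is obtained from the previous one by moving one side inward along a segment contained in $D$.}

We first work in $M\langle z\rangle$, in the fibres over $g_0(z)$. Let $e_1,\ldots,e_{2n}$ be the sides of $B^0(z)$, and fix a closed box around $p(z)$ inside $U$. We construct paths $\Gamma_\nu\subseteq D_\nu$ which start at $(e_1,\ldots,e_\nu)$ and consist of $\nu$ segments. Let $\Gamma_0$ be a point.

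Given $\Gamma_{\nu-1}$, the function $h_\nu$ attains on it a value nearest to $p_{(\nu)}$, by Fact \ref{fact proper}(1). Choose $e'_\nu$ on the same side of $p_{(\nu)}$, and strictly nearer to $p_{(\nu)}$ than that value, than $e_\nu$, and than the corresponding side of the fixed box. Let $\Gamma_\nu$ first move the last coordinate from $e_\nu$ to $e'_\nu$ and then follow $\Gamma_{\nu-1}$ in the other coordinates. Then $\Gamma_\nu\subseteq D_\nu$. The corners of $\Gamma_{2n}$ are the required boxes at $z$. They spread to a neighbourhood of $z$ by Lemma \ref{lem local}(1) and Fact \ref{fact proper}(2).

\medskip
\noindent\emph{Step 3. In the situation of Step 2, there is a compact neighbourhood $A$ of $z$ and a collar of $L(B^0)$ in $Y(B^0)\setminus O$ over $A$ whose image contains the part of $Y(B^0)\setminus Y(B^{2n})$ over $A$.}

After shrinking $V$ we may prolong each segment slightly inward inside $D$. Let $A\subseteq|V|$ be a compact neighbourhood of $z$, restrict everything to $A$, and write $Y^a=Y(B^a)$ and $L^a=L(B^a)$. By Step 1, $L^{2n}$ has a collar. Suppose that $\kappa$ is a collar of $L^{a+1}$ in $Y^{a+1}\setminus O$.

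By (a) and Theorem \ref{thm band}, the slab of $Y^a$ swept out by the moving face is isomorphic to $A\times[-1,1]\times F$, compatibly with the other faces. Here level $1$ is the face of $B^a$ and level $0$ is the face of $B^{a+1}$. For some $\epsilon\in(0,1)$ the image of $\kappa$ contains $A\times[-\epsilon,0]\times F$. Compressing $[-\epsilon,1]$ linearly onto $[-\epsilon,0]$, and fixing all other points, gives an isomorphism $h:Y^a\to Y^{a+1}$ with $h(L^a)=L^{a+1}$. Then $(x,\tau)\mapsto h^{-1}\kappa(h(x),\tau)$ is a collar of $L^a$. Its image is the union of the image of $\kappa$ and $Y^a\setminus Y^{a+1}$. Step 3 follows by downward induction on $a$.

\medskip
To finish, let $Z$ be a closed ball in the Euclidean space $|S|$, and put $Y=Y(B^0)_Z$, $L=L(B^0)_Z$ and $N=Y\setminus O$. If $K\subseteq N$ is compact and $z\in Z$, choose $U$ as in Step 2 with $|U|\cap K=\emptyset$. The collar of Step 3 then contains $K_z$ in its image. By Lemma \ref{lem stretch}, $N\cong L\times[0,\infty)$. By (a), $L\cong Z\times L_0$ for a compact system $L_0$, compatibly with the faces.

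The space $Y$ is compact and $O$ meets each of its fibres in one point. So the isomorphism $N\cong Z\times L_0\times[0,\infty)$ extends to a homeomorphism $Y\cong Z\times\Cone(L_0)$ over $Z$. By (c), each nonempty member coming from an $X_j$ becomes the product of $Z$ with a subcone. Thus $|g^*\cX[B]|$ is a bundle with the stated fibre.
\qed

\begin{lem}\label{lem all good}
Every definable system is good.
\end{lem}

\pf
The empty system is good. Assume the result in dimensions less than $d$, and let $\cY=\cX_c$ be a system in $\UU^n$ of dimension $d$. We show by downward induction on $k$ that $\cY[E]$ is good whenever $p\in\dcl(c)^k$ and $E$ is standard at $p$ over $c$. The case $k=0$ is the lemma, and the case $k=n$ is Lemma \ref{lem cone}.

Let $k<n$. Consider the family of slices $\cX_t[E]\cap\{x_{k+1}=y\}$, with parameters $(t,E,y)$. By Lemma \ref{lem good}(3) and the induction on $d$, its parameter space has a cell decomposition such that on each cell either all slices have dimension at least $d$, or the family is trivial. Only finitely many slices of $\cY[E]$ have dimension $d$. So there are a cell $C$ containing $(c,E)$ and continuous definable functions
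$$\alpha=\gamma_1<\cdots<\gamma_m=\beta$$
on $C$ such that the family of slices is trivial over each band $(\gamma_i,\gamma_{i+1})_C$.

By (B2), the set of $y$ such that $y<\gamma_i(c,E)$ for $E$ standard over $cy$ is a $c$-definable initial segment. Let $\alpha=b_1<\cdots<b_s=\beta$ be the suprema of these $m$ segments. They lie in $\dcl(c)$. Choose successively intervals $F_j$ standard at $b_j$ over $c,F_1,\ldots,F_{j-1}$. Goodness of $\cY[E]$ depends only on $\tp(c,E)$, so we may assume that $E$ is standard over $c,F_1,\ldots,F_s$. Then:
\begin{itemize}
\item[-] the $F_j$ are disjoint, and each $\gamma_i(c,E)$ lies in the interior of one of them;
\item[-] $E\times F_j$ is standard at $(p,b_j)$ over $c$, so $\cY[E\times F_j]$ is good.
\end{itemize}
Choose a cell $C'$ containing $(c,F_1,\ldots,F_s,E)$ which projects into $C$, on which these order relations persist, and over which each family $\cX[E\times F_j]$ is trivial. We claim that $\cX[E]$ is trivial over $C'$.

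Let $g:S\to C'$ be continuous and definable in an enlargement, with $S$ a cell. Then $|g^*\cX[E]|$ is the union of closed pieces $N_1,R_1,N_2,\ldots,R_{s-1},N_s$. In $N_j$ the coordinate $x_{k+1}$ lies in $F_j$, and in $R_j$ it lies between $F_j$ and $F_{j+1}$. Each $N_j$, with its faces, is a trivial bundle. Each $R_j$ is the pull back of the family of slices to a closed band over $S$ which maps into some $(\gamma_i,\gamma_{i+1})_C$. So, by Theorem \ref{thm band},
$$R_j\cong|S|\times[0,1]\times\cP_j$$
for a compact system $\cP_j$.

At each end of $R_j$, this trivialization and that of the adjacent piece differ by a continuous map from $|S|$ to the space of isomorphisms between two compact systems. Since $|S|$ is contractible, both maps are homotopic to constants. After composing the trivialization of $R_j$ with a suitable map $|S|\times[0,1]\to\operatorname{Aut}(\cP_j)$, both are constant. The trivializations of the pieces now glue, which proves the claim.
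\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm triviality}.}
Use Remark \ref{nrmk bounded} and write the $X_j$ as Boolean combinations of sets closed in $T\times[\alpha,\beta]^n$. These closed sets, together with $T\times[\alpha,\beta]^n$, form a family. Apply Lemmas \ref{lem all good} and \ref{lem good}(3), and take for $g$ the identity of a cell $C$. By Lemma \ref{lem functor}, the fibre of the resulting trivial bundle over a point $t\in C$ is the realization of the fibre of the family at $t$.
\qed

\subsection{The triangulation theorem}\label{subsec triangulation}

Our next aim is the following.

\begin{thm}\label{thm triangulation}
Let $\MM$ be realizable and let $X_1,\ldots,X_r\subseteq\Mb^n$ be definable. There are a finite simplicial complex $\Delta$ and unions of open simplices $\Delta_1,\ldots,\Delta_r$ such that, in every enlargement of $\MM$, some homeomorphism $|\Mb^n|\to\Delta$ takes $|X_j|$ onto $\Delta_j$ for all $j$.
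\end{thm}

We cut space into finitely many pieces on which the given sets are cones. Let $J\subseteq\{1,\ldots,k\}$ and let $J^c$ be its complement. A \emph{block} in $M^J$ is obtained from a point by forming successively, in the order of the coordinates, closed bands between continuous definable functions $l<u$ with values in $M$. A \emph{$J$-tile} in $M^k$ is a set
$$Q=\{x:\ x_J\in W,\ x_{J^c}\in B(x_J)\},$$
where $W$ is a block and $B$ is a nondegenerate closed box whose sides are continuous definable functions on $W$. A tile is the closure of its interior. Its boundary is the part where $x_J\in\partial W$ or $x_{J^c}\in\partial B(x_J)$. We say that $Q$ is \emph{subordinate} to a definable set $D$ if $(t,B(t))\in D$ for all $t\in W$.

Let $z\in|M^k|$ be realized by $a$. Put
$$J(z)=\{i:a_i\notin\dcl(a_1,\ldots,a_{i-1})\},\qquad c=a_{J(z)},\qquad p=a_{J(z)^c}.$$
Then $c$ is independent and $M\langle z\rangle=\dcl(c)$. Let $q_z=\tp(c,B)$, where $B$ is standard at $p$ over $c$. A set $\cG$ of tiles in $M^k$ is \emph{large} if for every $z\in|M^k|$ there is $D_z\in q_z$ such that every $J(z)$-tile subordinate to $D_z$ belongs to $\cG$.

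\begin{lem}\label{lem cousin}
If $\cG$ is large, then $[\alpha,\beta]^k$ is covered by finitely many members of $\cG$ with pairwise disjoint interiors.
\end{lem}

\pf
For $k=0$ this is clear. Let $k>0$. Let $\cG'$ be the set of tiles $E\subseteq M^{k-1}$ such that $E\times[\alpha,\beta]$ is covered by finitely many members of $\cG$ which lie in $E\times M$ and have pairwise disjoint interiors. By induction it suffices to show that $\cG'$ is large.

Fix $z\in|M^{k-1}|$, with $J=J(z)$, $c$ and $p$ as above. Identify each element of $M\langle z\rangle$ with a fixed definable function of $x_J$ taking that value at $c$; for $\alpha$ and $\beta$ use constants. If $E$ is a $J$-tile and $l<u$ are continuous on its block, then
$$E[l,u]=\{(x,y):x\in E,\ l(x_J)\le y\le u(x_J)\}$$
is both a $J$-tile and a $(J\cup\{k\})$-tile. Call an interval $[l,u]$ of $M\langle z\rangle$ \emph{fine} if there is $D\in q_z$ such that, for every $J$-tile $E$ subordinate to $D$, the functions $l<u$ are continuous on its block and $E[l,u]\in\cG$. Continuity and the inequality $l<u$ can always be arranged by shrinking $D$, since $c$ is independent.

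Let $\xi$ be a point of the Dedekind completion of $M\langle z\rangle$, and let $w\in|M^k|$ be the corresponding type over $z$ (Lemma \ref{lem local}). We claim:
\begin{itemize}
\item[$(\dagger)$] for every $l<\xi$ close enough to $\xi$, and then for every $u>\xi$ close enough to $\xi$, the interval $[l,u]$ is fine.
\end{itemize}

Suppose first that $\xi\in M\langle z\rangle$, so that $J(w)=J$. Consider the pairs $(l,u)$ such that $(c,B\times[l,u])\in D_w$ for $B$ standard at $p$ over $c,l,u$. By (B2) they form a $c$-definable set. It contains the sides of an interval standard at $\xi$ over $c$, because the sides of the last coordinate are chosen first. By o-minimality it therefore contains all pairs from $M\langle z\rangle$ chosen as in $(\dagger)$. For such a pair,
$$\{(t,B):(t,B\times[l(t),u(t)])\in D_w\}$$
belongs to $q_z$ and shows that $[l,u]$ is fine.

Suppose now that $\xi$ is an irrational cut, realized by $b$, so that $J(w)=J\cup\{k\}$. Let $B$ be standard at $p$ over $cb$. The set $\{y:(c,y,B)\in D_w\}$ contains $b$, and its finitely many boundary points lie in $\dcl(c,B)$. By (B2) their types over $M\langle z\rangle$ are definable, so none of them realizes $\xi$. Hence the set contains $[l,u]$ whenever $l<\xi<u$ in $M\langle z\rangle$ are close enough to $\xi$. For such a pair,
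$$\{(t,B):(t,y,B)\in D_w\text{ for all }y\in[l(t),u(t)]\}$$
belongs to $q_z$ and shows that $[l,u]$ is fine. This proves $(\dagger)$.

Let $R$ be the set of $u\in M\langle z\rangle$ for which there is a chain $l_0<\cdots<l_s=u$ with $l_0<\alpha$ and all $[l_i,l_{i+1}]$ fine. By $(\dagger)$ at $\alpha$, the interior of $R$ is nonempty. Let $\xi$ be the supremum of this interior in the completion. Then $R$ has elements $l<\xi$ arbitrarily close to $\xi$. If $\xi\le\beta$, then $(\dagger)$ puts an open interval to the right of $\xi$ inside $R$, which is impossible. So there is such a chain with $l_s>\beta$.

Intersect the sets witnessing that its intervals are fine with the condition $l_0<\alpha$, $l_s>\beta$. For every $J$-tile $E$ subordinate to the result, the tiles $E[l_i,l_{i+1}]$ show that $E\in\cG'$.
\qed

\begin{lem}\label{lem tiling}
Let $\cX=(X_0,\ldots,X_r)$ be a system of closed definable subsets of $[\alpha,\beta]^n$ with $\dim X_0\le d$. Fix a finite cover of $M^n$ by open definable sets. Then $[\alpha,\beta]^n$ is covered by finitely many tiles $Q$ with pairwise disjoint interiors such that:
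\begin{enumerate}
\item $Q$ lies in a member of the cover;
\item $\dim(X_0\cap\partial Q)<d$;
\item in every enlargement, $|\cX\cap Q|$ is conical with base $|X_0\cap\partial Q|$.
\end{enumerate}
\end{lem}

\pf
By Lemma \ref{lem cousin} it suffices to show that the tiles with these properties form a large set. Let $z\in|M^n|$, with $J=J(z)$, $c$ and $p$ as above, and regard $\cX$ as a family over $M^J$. Since $c$ is independent, $\dim X_{0,c}\le d-\#J$. By Lemma \ref{lem all good}, Lemma \ref{lem cone} applies and gives a cell $D\in q_z$. We shrink $D$ so that, for $(t,B)\in D$, the set $\{t\}\times B$ lies in a fixed member of the cover and
$$\dim X_{0,t}\le d-\#J,\qquad\dim(X_{0,t}\cap\partial B)<d-\#J.$$

Let $Q$ be a $J$-tile subordinate to $D$, with block $W$. Then (1) and (2) are immediate. The system $\cX\cap Q$ is the pull back of the family of Lemma \ref{lem cone} along $W\to D$. So its realization is the product of $|W|$ with a conical system, whose base corresponds to $\partial B$. By Theorem \ref{thm band}, $|W|$ is a cube with boundary $|\partial W|$. This gives (3).
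\qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm triangulation}.}
By Remark \ref{nrmk bounded}, and since definable sets are Boolean combinations of closed ones, it suffices to prove the following. For every system $\cX$ of closed definable subsets of $[\alpha,\beta]^n$ there is a finite complex, with subcomplexes, which is isomorphic to $|\cX|$ in every enlargement. We use induction on $d=\dim X_0$, the empty case being trivial.

Let $Q_1,\ldots,Q_s$ be those tiles of Lemma \ref{lem tiling} which meet $X_0$, and let $\Sigma$ be $X_0$ with their interiors removed. Then $\Sigma$ is closed and is the union of the sets $X_0\cap\partial Q_i$, so $\dim\Sigma<d$. By induction there is a complex for the system with members $\Sigma$, $X_j\cap\Sigma$ and $X_0\cap\partial Q_i$.

For each $i$, attach to this complex a simplicial cone, with a new vertex, on the subcomplex for $X_0\cap\partial Q_i$. If $X_j$ meets $Q_i$, add to the subcomplex for $X_j\cap\Sigma$ the subcone on $X_j\cap\partial Q_i$.

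In any enlargement, $|X_0|$ is the union of the closed sets $|\Sigma|$ and $|X_0\cap Q_i|$. The latter meet each other only inside $|\Sigma|$, and they meet $|\Sigma|$ exactly in their bases. So by Lemma \ref{lem tiling}(3) the triangulation of $|\Sigma|$ extends over each cone.
\qed

\medskip
Since $|X|=X$ in case (R), the two theorems give:

\begin{cor}\label{cor real}
Let $\MM$ be any o-minimal expansion of $(\RR,<)$. Every definable set is homeomorphic to a union of open simplices of a finite complex, compatibly with finitely many definable subsets. Every continuous definable map is topologically trivial over the parts of a finite definable partition of its target. In particular, a definable family contains only finitely many homeomorphism types.
\end{cor}

\begin{nrmk}\label{nrmk example}
Skolem functions cannot simply be omitted from (S). Let $\MM$ be a countable elementary extension of $({\mathbb Q},<,x\mapsto x+1)$ with an element above all integers, and let $t$ realize the cut just above the integers. The types of $(t,t)$ and $(t,t+1)$ are closed and distinct. By quantifier elimination $\dcl(t)$ has no element in $(t,t+1)$. So every open definable set containing either type contains $\{t\}\times(t,t+1)$. Hence $|M^2|$ is not Hausdorff.
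\end{nrmk}

\subsection{The topological type of a definable set}\label{subsec type}

From now on $\MM$ is an o-minimal structure with definable Skolem functions, of any cardinality and in any language.

A \emph{core} of $\MM$ is a structure of kind (S) which is an elementary substructure of a reduct of $\MM$, where constants may be added to the language. Close a countable language under Skolem functions and apply the L\"owenheim--Skolem theorem. This shows that any countably many definable sets are defined in a common core, and that any two cores have a common enlargement which is a core.

So, by Theorem \ref{thm triangulation}, the homeomorphism type of $|X|$ is the same in all cores in which $X$ is defined. We call it the \emph{topological type} of $X$. The same definition applies to a set with finitely many definable subsets.

\begin{thm}\label{thm type}
Let $\MM$ be an o-minimal structure with definable Skolem functions and let $X\subseteq\Mb^n$ be definable.
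\begin{enumerate}
\item The topological type of $X$ is that of a union of open simplices of a finite complex. If $X$ is definably compact, it is that of a finite complex.
\item Definably homeomorphic sets have the same topological type.
\item The topological type is unchanged in elementary extensions and in o-minimal expansions of $\MM$.
\item The members of a definable family have finitely many topological types, and the parameters giving each type form a definable set.
\item If $(M,<)$ is the real line, the topological type of $X$ is the homeomorphism type of $X$.
\item If $\MM$ expands a real closed field, it is the homeomorphism type of the real polyhedron given by any definable triangulation of $X$.
\end{enumerate}
\end{thm}

\pf
(1) is Theorem \ref{thm triangulation}. For (2), take a core in which the homeomorphism is defined and use Lemma \ref{lem functor}.

(3) Elementary extensions of $\MM$ have definable Skolem functions. So do o-minimal expansions, since it is enough to choose definably a point in each interval. A core of $\MM$ is also a core of any such structure.

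(4) Apply Theorem \ref{thm triviality} in a core in which the family is defined. Any two parameters from the same part lie in an enlargement which is a core, and there their fibres have homeomorphic realizations.

(5) In this case $\MM$ is itself an enlargement of each of its cores, and $|X|=X$ in $\MM$.

(6) By (2) we may assume that $X$ is a union of open simplices of a finite complex with rational vertices. The field of real algebraic numbers is a core both of $\MM$ and of the real field. Now apply (5).
\qed

\subsection{Definable manifolds and the fundamental group}\label{subsec manifolds}

We end by returning to the definable manifolds of \cite{DEM}. Let $X$ be one, with finitely many charts $U_i$ identified with open definable subsets of $M^n$. In a core in which $X$ is defined, let $|X|$ be obtained by gluing the $|U_i|$ along the $|U_i\cap U_j|$. By Theorem \ref{thm band}, $|X|$ is locally homeomorphic to $\RR^n$.

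\begin{thm}\label{thm manifold}
If $X$ is Hausdorff and definably compact, then $|X|$ is a closed triangulable manifold whose homeomorphism type does not depend on the core.
\end{thm}

\pf
Work in a core. By definable normality and the shrinking lemma \cite[Theorem 2.11 and Corollary 2.12]{EMP}, there are definable sets $K_i\subseteq V_i\subseteq K'_i\subseteq U_i$, with $V_i$ open and $K_i,K'_i$ closed in $X$, such that the $K_i$ cover $X$. Each $K'_i$ is closed and bounded in its chart \cite[Theorem 2.1]{PS}. So $|X|$ is a finite union of closed compact Hausdorff subspaces, and is therefore compact and Hausdorff.

We show by induction on $d$ that every system $\cY$ of closed definable subsets of $X$, of dimension at most $d$, has a triangulation valid in all enlargements. In the first chart apply Lemma \ref{lem tiling} to $\cY\cap K'_1$ and the cover $\{V_1,M^n\setminus K_1\}$. The tiles $Q$ which meet $K_1$ lie in $V_1$. Remove their interiors from $\cY$ and add the sets $Y_0\cap\partial Q$ as new members. The new system meets $K_1$ in dimension less than $d$. As in the proof of Theorem \ref{thm triangulation}, $|\cY|$ is recovered from it by attaching cones. Repeat this with $K_2$, $K_3$ and so on. The last system has dimension less than $d$, and the induction hypothesis applies to it.
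\qed

\medskip
Write $\pi_1^{\rm def}$ for the o-minimal fundamental group of \cite{EMPRT} and \cite{DEM}. We use the following results.

\begin{fact}[{\cite[Corollary 3.15, Theorems 3.18 and 3.26]{DEM}}]\label{fact dem}
Let $X$ be a definably connected definable manifold and $x\in X$.
\begin{enumerate}
\item $X$ has a finite cover by open definable sets which are definably homeomorphic to open cells and have trivial $\pi_1^{\rm def}$.
\item $\pi_1^{\rm def}(X,x)$ is unchanged in elementary extensions and o-minimal expansions.
\item Monodromy is an equivalence between the locally constant sheaves of sets on the o-minimal site of $X$ and the sets with an action of $\pi_1^{\rm def}(X,x)$.
\end{enumerate}
\end{fact}

\begin{thm}\label{thm pi1}
Let $X$ be a definably connected definable manifold and $x\in X$. In every core in which $X$ and $x$ are defined, $\pi_1^{\rm def}(X,x)\simeq\pi_1(|X|,x)$.
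\end{thm}

\pf
By Fact \ref{fact dem}(2) we may replace $\MM$ by the core. Realizations of cells are connected. If a cell $C$ meets the closure of a cell $C'$, then $|C|$ meets the closure of $|C'|$. It follows that, for every definable $Y\subseteq X$, the connected components of $|Y|$ are the realizations of the definably connected components of $Y$.

Let $\{O_i\}$ be a cover as in Fact \ref{fact dem}(1). A locally constant sheaf of sets on the o-minimal site of $X$ is constant on each $O_i$, by Fact \ref{fact dem}(3). One on $|X|$ is constant on each $|O_i|\cong\RR^n$. So both kinds of sheaves are described by the same data: a set for each $O_i$ and a bijection for each component of each $O_i\cap O_j$, subject to the cocycle condition on the components of the triple intersections. The two categories are therefore equivalent, compatibly with the stalk at $x$. In each case the fundamental group is the automorphism group of this stalk functor.
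\qed

\end{document}
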